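\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[letterpaper,textwidth=6.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}

\title{A Short Proof of the Root Bounds for Ehrhart Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, De Loera, Develin, Pfeifle, and Stanley proved that the roots of the
Ehrhart polynomial of a lattice $d$-polytope have norm at most $1+(d+1)!$,
and that the real roots lie in $[-d,\lfloor d/2\rfloor)$. We give a one-page
proof of this theorem. The upper bound on the real roots, which is the hard
part, is reduced to bounding the factors of one binomial coefficient by
integers. The same estimate yields the optimal interval
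$[-d,\lfloor (d-1)/2\rfloor)$, recently found by Liu and Zhang. For the norm
bound we use an argument of Braun.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.3cm}

\section{Introduction}

Let $d\ge1$, and let $P\subset\R^d$ be a \emph{lattice $d$-polytope}, that is,
a $d$-dimensional convex hull of finitely many points of $\Z^d$. By a theorem
of Ehrhart~\cite{ehrhart}, there is a polynomial $i_P$ of degree $d$, the
\emph{Ehrhart polynomial} of $P$, such that
\[
   i_P(n)\ =\ \#\left(nP\cap\Z^d\right)\qquad\text{for }\ n=0,1,2,\dots .
\]
We will write it in two bases,
\begin{equation}\label{eq:bases}
   i_P(x)\ =\ \sum_{j=0}^d c_j\,x^j\ =\ \sum_{j=0}^d a_j\binom{x+d-j}{d},
\end{equation}
where $\binom yd=y(y-1)\cdots(y-d+1)/d!$ for any complex number $y$.

Although there are infinitely many Ehrhart polynomials of each degree, their
roots are confined to a region that depends on the degree alone. This is the
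main theorem of Beck, De~Loera, Develin, Pfeifle, and Stanley.

\begin{theorem}[{\cite[Theorem 1.2]{bddps}}]\label{thm:original}
Let $P$ be a lattice $d$-polytope.

{\upshape(a)} Every root $z$ of $i_P$ satisfies $|z|\le 1+(d+1)!\,$.

{\upshape(b)} Every real root $x$ of $i_P$ satisfies
$-d\le x<\lfloor d/2\rfloor$.
\end{theorem}

Part~(a) has had a short proof since Braun~\cite{braun} observed that, for
large $|z|$, the binomial coefficients in~\eqref{eq:bases} lie in a common
open half-plane. His bound is quadratic in $d$, which is the correct order of
growth~\cite{bhw}. The method is developed further
in~\cite{braundevelin,pfeifle}.

The difficulty lies in the upper bound in~(b). The proof in~\cite{bddps} shows
that all derivatives of $i_P$ are positive at $\lfloor d/2\rfloor$. For each
derivative, the coefficient of $a_j$ is a sum of signed products indexed by
subsets, and this sum is compared with a multiple of $d+1-2j$ by means of
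discrete convexity and a cancellation argument
\cite[Lemmas 4.5 and 4.6]{bddps}. Higashitani~\cite{higsym} gave a direct
argument for the special case in which $a_j=a_{d-j}$ for all $j$. Recently
Liu and Zhang \cite[Corollary 1.8]{liuzhang} lowered the bound to
$\lfloor (d-1)/2\rfloor$. They too obtain it as a consequence of the
positivity of all derivatives at the endpoint.\footnote{This account
of~\cite{liuzhang} is based on its Sections 1--4. We have not seen the details
of its Section~5, where the positivity at $\lfloor (d-1)/2\rfloor$ is proved.}

Our contribution is a proof of~(b) that involves no derivatives. We keep the
idea from~\cite{bddps} of comparing with a multiple of $d+1-2j$, but we apply
it to the binomial coefficients themselves, at each point $x$ separately. If
the multiplier is taken to be the fractional part of $x$ divided by $d$, the
comparison can be read off from the factors (Lemma~\ref{lem:key}). In
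Section~\ref{sec:roots} we prove the following statement, which contains
Theorem~\ref{thm:original}.

\begin{theorem}\label{thm:main}
Let $P$ be a lattice $d$-polytope.

{\upshape(a)} Every root $z$ of $i_P$ satisfies $|z|\le\binom{d+1}{2}$.

{\upshape(b)} Every real root $x$ of $i_P$ satisfies
$-d\le x<\lfloor (d-1)/2\rfloor$.
\end{theorem}

The interval in~(b) is that of Liu and Zhang, and the proof of~(a) is Braun's,
with the angles added up a little differently. We quote only two textbook
facts about Ehrhart polynomials, both of which are also quoted
in~\cite{bddps}; they are stated in Section~\ref{sec:coeff}.
Section~\ref{sec:four} illustrates the method, and Section~\ref{sec:family}
shows that~(b) cannot be improved. Neither of these two sections is needed
for the proof.

\section{A warm-up: dimension four}\label{sec:four}

Let $d=4$ and $x=1+t$ with $0<t<1$. For $j=0,1,\dots,4$, the numbers
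$4\binom{x+4-j}{4}$ are
\begin{align*}
  \tfrac16(5+t)(4+t)(3+t)(2+t)\ &\ge\ 5t,\\
  \tfrac16(4+t)(3+t)(2+t)(1+t)\ &\ge\ 3t,\\
  \tfrac16(3+t)(2+t)(1+t)\,t\ &\ge\ t,\\
  \tfrac16(2+t)(1+t)\,t\,(t-1)\ &\ge\ -t,\\
  \tfrac16(1+t)\,t\,(t-1)(t-2)\ &\ge\ -3t.
\end{align*}
As we recall below, the $a_j$ are nonnegative and $c_3$ is positive. Adding
the five lines with weights $a_j$ therefore gives
\[
   4\,i_P(x)\ \ge\ t\,(5a_0+3a_1+a_2-a_3-3a_4)\ =\ 12\,c_3\,t\ >\ 0,
\]
so $i_P$ has no root between $1$ and $2$. The general proof is the same
computation.

\section{Two inequalities for the coefficients}\label{sec:coeff}

The numbers $a_j$ in~\eqref{eq:bases} are the coefficients of the polynomial
$(1-u)^{d+1}\sum_{n\ge0}i_P(n)\,u^n$. The first fact we need is Stanley's
nonnegativity theorem.

\begin{theorem}[{\cite[Theorem 2.1]{stanley}; see also \cite[Chapter 3]{beckrobins}}]
\label{thm:stanley}
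For every lattice $d$-polytope, $a_0=1$ and $a_1,\dots,a_d\ge0$.
\end{theorem}

The second goes back to Ehrhart.

\begin{theorem}[{\cite[Theorem 5.6]{beckrobins}}]\label{thm:surface}
For every lattice $d$-polytope, $c_{d-1}$ is half the sum of the volumes of
the facets, each measured relative to the lattice in its affine hull. In
particular, $c_{d-1}>0$.
\end{theorem}

To express the second fact in terms of the $a_j$, note that
\begin{equation}\label{eq:product}
   d!\,\binom{x+d-j}{d}\ =\ \prod_{r=1}^d\,(x+r-j).
\end{equation}
The coefficient of $x^{d-1}$ in this product is $\frac d2(d+1-2j)$. Comparing
coefficients in~\eqref{eq:bases}, we obtain
\begin{equation}\label{eq:surface}
   \sum_{j=0}^d a_j\,(d+1-2j)\ =\ 2\,(d-1)!\;c_{d-1}\ >\ 0.
\end{equation}

\section{Bounds on the roots}\label{sec:roots}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $|z|>\binom{d+1}{2}$ and $0\le j\le d$. By~\eqref{eq:product},
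\[
   \frac{d!}{z^d}\binom{z+d-j}{d}\ =\ \prod_{r=1}^d\Big(1+\frac{r-j}{z}\Big),
   \qquad\text{where}\quad
   \sum_{r=1}^d|r-j|\ =\ \binom j2+\binom{d+1-j}{2}\ <\ |z|.
\]
For $|w|<1$ we have $|\arg(1+w)|\le\arcsin|w|\le\frac\pi2|w|$. So the product
is nonzero and its argument lies strictly between $-\pi/2$ and $\pi/2$; that
is, its real part is positive. By Theorem~\ref{thm:stanley}, $i_P(z)/z^d$ has
positive real part as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $x<-d$, every factor in~\eqref{eq:product} is negative, so
$(-1)^d\,i_P(x)>0$ by Theorem~\ref{thm:stanley}.

Now let $x\ge\lfloor (d-1)/2\rfloor$. If $x$ is an integer, then $i_P(x)>0$
because $xP$ contains a lattice point. Otherwise, let $t>0$ be the fractional
part of $x$. Multiply the inequality of Lemma~\ref{lem:key} below by
$a_j\ge0$, sum over $j$, and apply~\eqref{eq:surface}:
\[
   d\cdot i_P(x)\ \ge\ t\,\sum_{j=0}^d a_j\,(d+1-2j)\ >\ 0. \qedhere
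\]
\end{proof}

\begin{lemma}\label{lem:key}
Let $x>\lfloor (d-1)/2\rfloor$ have fractional part $t$, with $0<t<1$. Then
\[
   d\,\binom{x+d-j}{d}\ \ge\ t\,(d+1-2j)\qquad\text{for }\ j=0,1,\dots,d.
\]
\end{lemma}

\begin{proof}
Put $n=\lfloor x\rfloor+d-j\ge0$, so that the left-hand side is
\[
   F\ =\ \frac{(n+t)(n-1+t)\cdots(n-d+1+t)}{(d-1)!}\,.
\]
Note that $\lfloor x\rfloor+1\ge d/2$.

\emph{Case $n\ge d$.} The first factor is at least $d+t\ge(d+1)t$, and the
others are at least $d-1,\dots,1$. Hence $F\ge(d+1)t\ge t\,(d+1-2j)$.

\emph{Case $n=d-1$.} The last factor is $t$, and the others are at least
$d-1,\dots,1$. Hence $F\ge t$. This suffices, because
$j=\lfloor x\rfloor+1\ge d/2$ gives $d+1-2j\le1$.

\emph{Case $n\le d-2$.} One factor is $t$. The factors before it are positive
and at most $n+1,\dots,2$, and the factors after it have absolute values at
most $1,\dots,d-1-n$. Since $1\le n+1\le d-1$,
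\[
   |F|\ \le\ t\,\frac{(n+1)!\,(d-1-n)!}{(d-1)!}\ =\ \frac{t\,d}{\binom{d}{n+1}}
   \ \le\ t.
\]
Hence $F\ge-t$. This suffices, because $j\ge\lfloor x\rfloor+2\ge d/2+1$ gives
$d+1-2j\le-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of
Theorem~\ref{thm:original}.

\begin{remark}
Theorem~\ref{thm:stanley} by itself gives no upper bound on the real roots
better than $d-1$, since $\binom{x+d}{d}+q\binom xd$ has a real root tending
to $d-1$ as $q\to\infty$. The gain comes from~\eqref{eq:surface}, and
Lemma~\ref{lem:key} is all that is needed to exploit it.
\end{remark}

\section{An extremal family of polytopes}\label{sec:family}

We close by checking that neither endpoint in Theorem~\ref{thm:main}(b) can be
moved. We claim no novelty for this; for related examples see
\cite[Theorem 1.7]{hsw}, \cite{ferronihigashitani}, and
\cite[Section 4]{liuzhang}. The polytopes come from the following result of
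Higashitani.

\begin{theorem}[{\cite[Theorem 1.1]{higcounter}}]\label{thm:family}
For all integers $d\ge2$, $q\ge1$, and $1\le k\le\lfloor (d+1)/2\rfloor$,
there is a lattice $d$-polytope with Ehrhart polynomial
$\binom{x+d}{d}+q\binom{x+d-k}{d}$.
\end{theorem}

\begin{proposition}
The set of real roots of Ehrhart polynomials of lattice $d$-polytopes has
minimum $-d$ and supremum $m=\lfloor (d-1)/2\rfloor$.
\end{proposition}

\begin{proof}
The standard simplex has Ehrhart polynomial $\binom{x+d}{d}$, which vanishes
at $-d$. For $d=1$, a segment of length $\ell$ gives the root $-1/\ell$, which
tends to $m=0$. For $d\ge2$, take $k=m+1$ in Theorem~\ref{thm:family} and fix
$0<\varepsilon<1$. At $x=m-\varepsilon$ the coefficient of $q$ is
$\binom{d-1-\varepsilon}{d}$, which has exactly one negative factor. For large
$q$ we thus have $i_P(m-\varepsilon)<0<i_P(m)$, so $i_P$ has a root in
$(m-\varepsilon,m)$.
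\end{proof}

\setlength{\parskip}{0cm}

\end{document}
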